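\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath}
\DeclareMathOperator{\Ff}{Fact}
\DeclareMathOperator{\card}{card}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{A Short Solution of the Coloring Problem for Infinite Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Luca, Pribavkina, and Zamboni proved that a Sturmian word is never a product of prefixes all rich in the same letter, and deduced that its factors can be colored with three colors so that none of its factorizations is monochromatic. Wojcik and Zamboni later showed that two colors suffice for every non-periodic word $x$. We give a self-contained proof of both theorems in a few lines. The color of a word $U$ records whether $Ux$ is lexicographically smaller or larger than $x$. A monochromatic factorization $x=U_1U_2\cdots$ would make the sequence $x,\ U_1x,\ U_1U_2x,\ldots$ strictly monotone, which is impossible because it converges to its first term.
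\end{abstract}

\end{frontmatter}

\section{Introduction}

The \emph{coloring problem} for infinite words is due to T. C. Brown \cite{Br} and, independently, to L. Q. Zamboni \cite{Za}:

\begin{question}\label{q:one}
Let $x$ be an infinite word. Can its non-empty factors be colored with finitely many colors so that every factorization $x=U_1U_2U_3\cdots$ contains two terms of different colors?
\end{question}

As in \cite{DPZ}, we write $x\in{\cal P}$ if this can be done, and $x\in{\cal P}_k$ if it can be done with $k$ colors. The same paper also asks:

\begin{question}\label{q:two}
For $x\in{\cal P}$, how many colors are needed?
\end{question}

One color is never enough. No number of colors is enough for a periodic word $u^\omega$, because of the factorization $u\cdot u\cdot u\cdots$. Throughout, periodic means purely periodic.

A. de Luca, E. V. Pribavkina, and L. Q. Zamboni \cite{DPZ} answered Question~\ref{q:one} positively for several classes of words, among them the non-uniformly recurrent words and the Sturmian words. Their main theorem \cite[Theorem 6.7]{DPZ} says that in any factorization of a Sturmian word into prefixes, some term is rich in one letter and some term is rich in the other. It follows that Sturmian words lie in ${\cal P}_3$. The proof is a descent through Sturmian morphisms, with several cases and an appeal to letter frequencies. Further partial results appeared in \cite{BPS,DZ,ST}.

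Both questions were settled by C. Wojcik and L. Q. Zamboni \cite{WZ}, who proved that every non-periodic word is in ${\cal P}_2$ and recovered the Sturmian theorem as a corollary. Theirs is the simplest earlier proof known to us. It defines a coloring from the lexicographic order, with separate clauses for prefixes and non-prefixes. A first lemma shows, by induction and an analysis of mismatch positions, that in a monochromatic factorization every product $U_1\cdots U_n$ has the color of $U_1$. A second lemma, which uses the first, shows that an auxiliary sequence of lengths is non-increasing, although it must tend to infinity.

In this paper we give a proof which needs neither lemma. We write the coloring of \cite{WZ} as a comparison between $Ux$ and $x$. In this form the inequalities attached to the terms of a factorization can be multiplied on the left, and they join into the single chain
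\[
x<U_1x<U_1U_2x<U_1U_2U_3x<\cdots .
\]
Since the chain converges to $x$, this is already a contradiction.

Our contribution is this argument. The two theorems are those of \cite{DPZ} and \cite{WZ}. The coloring itself is from \cite{WZ}, and so is the letter count which relates it to richness (Lemma~\ref{lem:rich}). Comparing $Ux$ with $x$ is a familiar device in the theory of Lyndon words, where it is equivalent to comparing $U^\omega$ with $x$ (see, for instance, \cite{BW,PZ}). Our proofs do not rely on any result of these papers.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:np} solves the coloring problem for all non-periodic words, and Section~\ref{sec:sw} deduces the theorem on Sturmian words.

\section{Preliminaries}\label{sec:prel}

Let $A$ be a non-empty alphabet, not necessarily finite. The sets of finite words, non-empty finite words, and right infinite words over $A$ are $A^*$, $A^+$, and $A^\omega$. A finite word $U$ has length $|U|$ and contains $|U|_a$ occurrences of the letter $a$. For $x\in A^\omega$, the set of non-empty factors of $x$ is $\Ff^+x$, and $\lambda_x(n)$ is the number of those having length $n$.

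A \emph{factorization} of $x$ is an equality $x=U_1U_2\cdots$ with all $U_i\in A^+$. It is \emph{prefixal} if every $U_i$ is a prefix of $x$, and \emph{monochromatic} for a given coloring if all $U_i$ receive the same color. The word $x$ is \emph{periodic} if $x=U^\omega$, or equivalently $Ux=x$, for some $U\in A^+$. It is \emph{aperiodic} if none of its suffixes is periodic.

Fix a total order on $A$. The \emph{lexicographic order} is the total order on $A^\omega$ in which $y<z$ when $y$ has the smaller letter at the first position where $y$ and $z$ differ. For $w\in A^*$ and $y,z,t\in A^\omega$ it has the following two properties:
\begin{enumerate}
\item[(L1)] $y<z$ if and only if $wy<wz$.
\item[(L2)] If $y\leq z\leq t$ and both $y$ and $t$ begin with $w$, then so does $z$.
\end{enumerate}
The first is immediate from the definition. For the second, a word which does not begin with $w$ is either smaller than both $y$ and $t$ or larger than both.

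\section{Non-periodic words}\label{sec:np}

\begin{theorem}\label{thm:general}
Let $x\in A^\omega$ be non-periodic. Every factorization $x=U_1U_2\cdots$ has terms $U_i$ and $U_j$ such that
\[
U_ix<x<U_jx .
\]
Hence $x\in{\cal P}_2$, by means of the coloring
\[
c(U)=\begin{cases}
0, & \text{if $Ux<x$};\\
1, & \text{if $Ux>x$}.
\end{cases}
\]
\end{theorem}

\begin{proof}
As $x$ is non-periodic, $Ux\neq x$ for all $U\in A^+$, so $c$ is well defined. Suppose that all the terms have the same color. Reversing the order on $A$ if necessary, we may assume that $x<U_nx$ for all $n$. Multiplying the $n$th inequality on the left by $U_1\cdots U_{n-1}$, we get from (L1)
\begin{equation}\label{eq:chain}
x<U_1x<U_1U_2x<U_1U_2U_3x<\cdots .
\end{equation}
Thus $U_1x$ lies between $x$ and $U_1\cdots U_nx$, which both begin with $U_1\cdots U_n$. By (L2), $U_1x$ begins with $U_1\cdots U_n$ for every $n$. Hence $U_1x=x$, a contradiction.
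\end{proof}

\begin{remark}
If $U$ is not a prefix of $x$, then $c(U)$ compares $U$ with the prefix of $x$ of the same length. If $x=Uy$, then by (L1) it compares $x$ with $y$. These are the two clauses of the definition in \cite{WZ}. The two lemmas of that paper can both be read off from \eqref{eq:chain}: the products $U_1\cdots U_n$ have the color of $U_1$, and the longest common prefix of $x$ and $U_1\cdots U_nx$ cannot grow with $n$.
\end{remark}

\begin{remark}
The proof also tells how soon the second color appears. Let $m$ be the first position at which $U_1x$ and $x$ differ, and let $|U_1\cdots U_n|\geq m$. Then both colors occur among $U_1,\ldots,U_n$. Otherwise $U_1x$ would lie between $x$ and $U_1\cdots U_nx$, and by (L2) it would agree with $x$ at position $m$. The bound cannot be lowered, as is shown by the factorization of $a^{m-1}b^\omega$ into letters, for $m\geq 2$.
\end{remark}

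The theorem covers all the classes treated in \cite{DPZ}, with the least possible number of colors. For instance:

\begin{corollary}
The class ${\cal P}_2$ contains every non-uniformly recurrent word, every overlap-free word, every aperiodic balanced word, and every word $x$ such that $\lambda_x(n+1)-\lambda_x(n)=1$ for all large $n$. If $2\leq\card(A)<\infty$, it contains almost every word of $A^\omega$ for the uniform Bernoulli measure.
\end{corollary}

\begin{proof}
None of the words in the first sentence is periodic, since a periodic word is uniformly recurrent, contains a cube, is not aperiodic, and has bounded factor complexity. If $2\leq\card(A)<\infty$, the periodic words form a countable set, which has measure zero.
\end{proof}

\section{Sturmian words}\label{sec:sw}

From now on $A=\{a,b\}$ with $a<b$. A word $s\in A^\omega$ is \emph{balanced} if $|U|_b$ and $|V|_b$ differ by at most $1$ whenever $U$ and $V$ are factors of $s$ of equal length. A \emph{Sturmian} word is an aperiodic balanced word of $A^\omega$ (see \cite[Chap.~2]{Lo}).

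\begin{definition}[\cite{DPZ}]
Let $s\in A^\omega$ and $z\in A$. A factor $U\in\Ff^+s$ is \emph{rich} in $z$ if $|U|_z>|V|_z$ for some factor $V$ of $s$ with $|V|=|U|$.
\end{definition}

If $s$ is Sturmian, each $U\in\Ff^+s$ is rich in exactly one letter, denoted $r_s(U)$. Indeed, if $U$ were rich in both, two factors of length $|U|$ would differ by at least $2$ in their numbers of $b$'s. If it were rich in neither, all factors of length $|U|$ would have equally many $b$'s. Comparing those at consecutive positions, we would find that $s$ has period $|U|$.

\subsection{A preliminary lemma}

The following count is the one made in the proof of \cite[Corollary 5]{WZ}.

\begin{lemma}\label{lem:rich}
Let $U$ be a non-empty prefix of $s\in A^\omega$. If $Us>s$, then $U$ is rich in $b$. If $Us<s$, then $U$ is rich in $a$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat the case $Us>s$. Write $s=Uy$. By (L1) we have $s>y$, so there is $w\in A^*$ such that $s$ begins with $wb$ and $y$ begins with $wa$. Then $Uwa$ and $wb$ are both prefixes of $s$, whence
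\[
Uwa=wbV
\]
for a factor $V$ of $s$ with $|V|=|U|$. Counting the $b$'s on each side gives $|U|_b=|V|_b+1$.
\end{proof}

\subsection{Main results}

\begin{theorem}[{\cite[Theorem 6.7]{DPZ}}]\label{thm:sturm}
If $s=U_1U_2\cdots$ is a prefixal factorization of a Sturmian word $s$, then $r_s(U_i)\neq r_s(U_j)$ for some $i,j\geq 1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} provides $i$ and $j$ with $U_is<s<U_js$. By Lemma~\ref{lem:rich}, $r_s(U_i)=a$ and $r_s(U_j)=b$.
\end{proof}

In particular, the $3$-coloring used in \cite{DPZ} does what is required:

\begin{corollary}
Let $s$ be Sturmian. Give each non-empty prefix $U$ of $s$ the color $r_s(U)$, and give all other factors a third color. Then $s$ has no monochromatic factorization.
\end{corollary}

\begin{proof}
The first term of a factorization is a prefix. Hence a monochromatic factorization would be prefixal, and this is excluded by Theorem~\ref{thm:sturm}.
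\end{proof}

By Lemma~\ref{lem:rich}, the coloring $c$ of Theorem~\ref{thm:general} agrees with $r_s$ on the prefixes of $s$, once $0,1$ are renamed $a,b$. Thus $c$ is obtained from the $3$-coloring above by distributing the non-prefixes between the two other colors.

\begin{example}
For the Fibonacci word $f=abaababaab\cdots$ we have
\[
a\,f=aabaa\cdots\;<\;f\;<\;ababa\cdots=ab\,f .
\]
So the prefixes $a$ and $ab$ have colors $0$ and $1$. Accordingly, $a$ is rich in $a$ and $ab$ is rich in $b$, as one sees by comparing them with the factors $b$ and $aa$.
\end{example}

\end{document}
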